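\documentclass[12pt,a4paper]{article}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{claim}{Claim}
\newtheorem{problem}{Problem}

\newcommand{\set}[1]{\left\{#1\right\}}
\newcommand{\chiss}[1]{\chi_{\mathrm{ss}}'(#1)}
\newcommand{\ex}{\operatorname{ex}}
\newenvironment{proofclaim}{\noindent\emph{Proof.} }{\hfill$\blacklozenge$\par\vspace{0.2cm}}

\begin{document}

\title{\bf A Sharp Gap for Semistrong Edge-Coloring\\ of Graphs with Large Maximum Degree}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
An edge-coloring is \emph{semistrong} if each color class is a matching all of whose edges are pendant in the subgraph induced by its vertices. Lu\v{z}ar, Mockov\v{c}iakov\'a, and Sot\'ak showed that $\Delta^2$ colors suffice for graphs of maximum degree $\Delta$, and Lin and Lin saved one color for connected graphs other than $K_{\Delta,\Delta}$ when $\Delta\ge3$. We prove that, for sufficiently large $\Delta$, these graphs need at most $\Delta^2-\Delta+1$ colors. This bound is attained, and it fails for $\Delta\in\set{2,3,4,6}$. We also prove a stability theorem: if a largest complete bipartite subgraph has $2\Delta-t$ vertices, where $1\le t=o(\Delta)$, then the semistrong chromatic index is $\Delta^2-(1+o(1))t\Delta$.
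\end{abstract}

\section{Introduction}

All graphs in this paper are finite and simple. A \emph{proper edge-coloring} partitions the edges of a graph into matchings, and a \emph{strong edge-coloring} partitions them into induced matchings. For maximum degree $\Delta$, the first kind needs at most $\Delta+1$ colors by Vizing's theorem. For the second, Erd\H{o}s and Ne\v{s}et\v{r}il (see~\cite{Erd88}) conjectured that $\frac54\Delta^2$ colors are enough, and a recent preprint of Wang~\cite{Wan26} gives $1.3332\Delta^2$ for large $\Delta$.

Gy\'arf\'as and Hubenko~\cite{GyaHub05} introduced a notion lying between the two. A matching $M$ of a graph $G$ is \emph{semistrong} if each of its edges has an end with no other neighbor in $V(M)$. The \emph{semistrong chromatic index} $\chiss{G}$ is the least number of semistrong matchings partitioning $E(G)$. No such matching contains two edges of a $4$-cycle, and hence
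\begin{equation}\label{eq:bip}
\chiss{G}\ge ab\qquad\text{whenever }K_{a,b}\subseteq G.
\end{equation}

Lu\v{z}ar, Mockov\v{c}iakov\'a, and Sot\'ak~\cite{LMS} proved that $\chiss{G}\le\Delta^2$ and conjectured that $K_{\Delta,\Delta}$ is the only connected extremal graph. Lin and Lin~\cite{LinLin} confirmed this for $\Delta\ge3$, and their bound $\Delta^2-1$ is, to our knowledge, the best one available. More is known for weaker colorings. Hu, Kong, and Wang~\cite{HKW} showed that a connected graph other than $K_{\Delta,\Delta}$, with $\Delta\ge3$, has a proper edge-coloring with $\Delta^2-\Delta$ colors in which all $4$-cycles are rainbow. Earlier, Baste, Rautenbach, and Sau~\cite{BRS} obtained this bound for partitions of bipartite graphs into uniquely restricted matchings, when $\Delta\ge4$.

We determine the optimal semistrong bound for all large $\Delta$.

\begin{theorem}\label{thm:main}
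There is an integer $\Delta_0$ such that every connected graph $G$ with maximum degree $\Delta\ge\Delta_0$, other than $K_{\Delta,\Delta}$, satisfies
$$\chiss{G}\le\Delta^2-\Delta+1\,.$$
\end{theorem}

To see that the bound is attained, take two copies of $K_{\Delta-1,\Delta}$ and join a vertex of degree $\Delta-1$ in one copy to such a vertex in the other. With only $\Delta^2-\Delta$ colors, the color of the new edge would occur in both copies, and its class would not be semistrong. As far as we know, this example and the question answered by Theorem~\ref{thm:main} originate in~\cite{LinLin}. Some condition on $\Delta$ is necessary, since the bound fails for $\Delta\in\set{2,3,4,6}$ (see Section~\ref{sec:con}). Our $\Delta_0$ is very large, and we do not compute it.

Theorem~\ref{thm:main} is deduced from a stability result. Here, both parts of a complete bipartite graph are required to be non-empty.

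\begin{theorem}\label{thm:stab}
For every $\varepsilon>0$ there is $\gamma>0$ such that the following holds for all integers $\Delta$ and $t$ with $1\le t\le\gamma\Delta$. If $G$ has maximum degree at most $\Delta$ and no complete bipartite subgraph with more than $2\Delta-t$ vertices, then
$$\chiss{G}\le\Delta^2-(1-\varepsilon)t\Delta\,.$$
\end{theorem}

If $G$ does contain a complete bipartite subgraph with $2\Delta-t$ vertices, then~\eqref{eq:bip} gives $\chiss{G}\ge\Delta^2-t\Delta$. Thus, near the top of its range, $\chiss{G}$ is determined to second order by the number of vertices of a largest complete bipartite subgraph.

Section~\ref{sec:prel} collects notation and tools. In Section~\ref{sec:main}, we derive Theorem~\ref{thm:main} from Theorem~\ref{thm:stab}. The proof of the latter separates the graph into dense and sparse parts, in the manner of Reed~\cite{Ree98}; these are treated in Sections~\ref{sec:stab} and~\ref{sec:sparse}, respectively. Section~\ref{sec:con} discusses small degrees and open problems.

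\section{Preliminaries}\label{sec:prel}

We write $[k]=\set{1,\dots,k}$ and $x^+=\max\set{x,0}$. The set of neighbors of a vertex $v$ is $N(v)$, and $e(W)$ is the number of edges inside a vertex set $W$. For $Y\subseteq E(G)$, let $V(Y)$ be the set of vertices covered by $Y$, let $d_Y(v)$ be the number of edges of $Y$ at $v$, and put $h_Y(v)=\sum_{x\in N(v)}d_Y(x)$. By $\chiss{Y}$ we mean the least number of semistrong matchings \emph{of $G$} covering $Y$. Subsets of semistrong matchings are semistrong, so covering and partitioning are equivalent.

A color \emph{appears at} a vertex if it is used on an incident edge. To certify that a color class $M$ is semistrong, we designate for each of its edges a \emph{tail}, an end with no other neighbor in $V(M)$. The other end is the \emph{head}.

A \emph{link} between edges $e$ and $f$ is a pair $(x,y)\in e\times f$ with $xy\in E(G)$. Let $q(e,f)$ be the number of links, and let $q(e,Y)=\sum_{f\in Y}q(e,f)$. Then $q(uv,Y)=h_Y(u)+h_Y(v)$. Edges with a common end have at least two links. Consequently, if every edge of a set $M$ has at most one link to the rest of $M$, then $M$ is a semistrong matching. The next lemma is the argument behind the bound $\Delta^2$ in~\cite{LMS}; the idea goes back to Lov\'asz~\cite{Lov66}.

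\begin{lemma}\label{lem:base}
If $k$ is a positive integer and $q(e,Y)\le2k$ for all $e\in Y$, then $\chiss{Y}\le k$. In particular, $\chiss{Y}\le\Delta(G)\max_v d_Y(v)$.
\end{lemma}

\begin{proof}
Color $Y$ with $k$ colors, minimizing the number of links between distinct edges of equal color. As $q(e,e)=2$, every edge $e$ has at most one link to the other edges of some color. By minimality, this holds for its own color.
\end{proof}

We use three further results. In the first, $\omega(v)$ is the order of a largest clique containing~$v$.

\begin{theorem}[Kelly \& Postle~\cite{KelPos}]\label{thm:KP}
Let $J$ be a graph of sufficiently large maximum degree, with lists $L(v)$ such that $|L(v)|\ge\omega(v)+\log^{10}\Delta(J)$ and $|L(v)|\ge\frac{329}{330}(d(v)+1)+\frac1{330}\omega(v)$ for all $v$. Then $J$ has a proper vertex-coloring from these lists.
\end{theorem}

\begin{theorem}[Haxell~\cite{Hax01}]\label{thm:hax}
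If the vertices of a graph of maximum degree at most $d$, where $d\ge1$, are partitioned into classes of size at least $2d$, then some independent set meets every class.
\end{theorem}

The third is the Local Lemma for permutations, due to Erd\H{o}s and Spencer and to Lu and Sz\'ekely. Our form follows from~\cite[Theorem~1.1]{HarSri} by giving each event a weight of twice its probability.

\begin{theorem}\label{thm:perm}
Let $\pi_1,\dots,\pi_n$ be independent uniformly random bijections between finite sets, and consider bad events that are conjunctions of statements $\pi_i(x)=y$. Call two events related if they involve a common argument or a common value of the same $\pi_i$. If, for each bad event, the probabilities of the related bad events (itself included) sum to at most $1/4$, then with positive probability no bad event occurs.
\end{theorem}

We also use two standard concentration bounds (see, e.g.,~\cite{McD98}). The probability that a random variable $S$ differs from its mean by at least $x$ is at most $2\exp(-x^2/(4\mathbb ES+2x))$ if $S$ is a sum of independent variables with values in $[0,2]$ (Chernoff's bound). It is at most $2\exp(-2x^2/\sum c_i^2)$ if $S$ is determined by independent trials, the $i$th of which affects it by at most $c_i$ (McDiarmid's inequality). In our applications, each undesirable event has probability $\exp(-\Omega(\sqrt\Delta))$ and shares trials with $\Delta^{O(1)}$ others, so the Lov\'asz Local Lemma allows us to avoid them all.

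Finally, $a\ll b$ means that $a>0$ is chosen sufficiently small in terms of $b$ and the constants chosen before it. The notation $o(\cdot)$ refers to $\Delta\to\infty$, uniformly over all graphs.

\section{Proof of Theorem~\ref{thm:main}}\label{sec:main}

Here we assume Theorem~\ref{thm:stab}. Let $\Delta$ be large and put $k=\Delta^2-\Delta$. Taking $t=2$ and $\varepsilon=1/2$, we see that $k$ colors suffice for every graph of maximum degree at most $\Delta$ with no subgraph $K_{\Delta-1,\Delta}$.

Suppose that some graph of maximum degree at most $\Delta$ with no subgraph $K_{\Delta,\Delta}$ needs more than $k+1$ colors, and let $G$ be one with the fewest vertices.

\begin{claim}\label{cl:minus}
$G$ has no subgraph $K_{\Delta,\Delta}-e$.
\end{claim}

\begin{proofclaim}
Suppose it has one, with parts $\set{a_0,\dots,a_{\Delta-1}}$ and $\set{b_0,\dots,b_{\Delta-1}}$, where $a_0b_0\notin E(G)$. At most two edges leave it, say $a_0z$ and $b_0z'$; we ignore those that do not exist. Delete its vertices and color the rest with $k+1$ colors. At most $(\Delta-1)\Delta=k$ colors appear at neighbors of $z$, so we can give $a_0z$ another color, with tail $z$. Then do the same for $b_0z'$.

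Give the $\Delta-1$ pairs $\set{a_0b_i,a_ib_0}$ distinct colors appearing at neither $z$ nor $z'$, with tails $a_0$ and $b_0$. At least $(\Delta-1)^2$ colors differ from these and from the color of $a_0z$. Assign them injectively to the edges $a_ib_j$ with $i,j\ge1$, with tails $b_j$. This is a semistrong coloring of $G$, a contradiction.
\end{proofclaim}

Take a maximal family of vertex-disjoint copies of $K_{\Delta-1,\Delta}$, called \emph{cores}. We write a core as $C=(A,B)$ with $|B|=\Delta$. The vertices of $A$ have no neighbors outside $B$. We no longer need minimality, so after attaching leaves we may assume that every $b\in B$ has exactly one neighbor $b^*\notin A$. Let $V_0$ be the set of vertices in no core. Then $G[V_0]$ contains no $K_{\Delta-1,\Delta}$, and each $b^*$ lies in $V_0$ or in the larger part of a core, possibly that of $b$.

Define the \emph{node} $\pi(b)$ to be the vertex $b^*$ if $b^*\in V_0$, and the edge $bb^*$ otherwise. For a node $z$, let $r(z)=|\pi^{-1}(z)|$. By Claim~\ref{cl:minus}, no node has more than $\Delta-2$ preimages in one core.

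We now select two or three vertices in each core. If some node has at least three preimages in $B$, form one pair from these preimages and one pair from the vertices of $B$ with other nodes. Otherwise, form three pairs from six vertices of $B$ with distinct nodes. Consider the multigraph on the nodes with an edge (possibly a loop) $\pi(b)\pi(b')$ for each pair $\set{b,b'}$. Orient it so that in- and out-degrees differ by at most one, and \emph{select} from each pair the vertex at which its arc ends. Selected vertices of one core have distinct nodes. Moreover, a node $z$ has at most $\lceil r(z)/2\rceil$ selected preimages, and so
\begin{equation}\label{eq:unsel}
\text{every node $z$ with $r(z)\ge2$ has an unselected preimage.}
\end{equation}
A core is \emph{closed} if the nodes of all its selected vertices lie in $V_0$.

\begin{claim}\label{cl:special}
For every closed core, we can choose two nodes of its selected vertices, called its \emph{special} nodes, so that making each special pair adjacent turns $G[V_0]$ into a graph $G'$ of maximum degree at most $\Delta$ with no $K_{\Delta-1,\Delta}$.
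\end{claim}

\begin{proofclaim}
Whatever we choose, the degree of a node $z\in V_0$ is at most $\Delta$ minus the number of its unselected preimages. Treat the closed cores one at a time. If a core has two selected vertices, then one of their nodes has at least two unselected preimages. Its degree is at most $\Delta-2$, so the new edge lies in no $K_{\Delta-1,\Delta}$.

Otherwise we have three nodes $z_1,z_2,z_3$, each of current degree at most $\Delta-1$. If adding $z_iz_j$ creates a $K_{\Delta-1,\Delta}$, then the current neighborhoods of $z_i$ and $z_j$ have size at least $\Delta-2$, and they become disjoint and completely joined after omitting at most one vertex from each. If this held for all three pairs, some vertex would have degree at least $2(\Delta-4)>\Delta$. So one of the pairs can be chosen.
\end{proofclaim}

Color $G'$ with the colors $[k]$, fix the tails, and delete the added edges. If a color appears at both special nodes of a core, then at least one of them is a head in that color, because they are adjacent in $G'$.

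Next we color the edges $bb^*$. Give the new color $0$ to all of them with $b^*\notin V_0$. For every node $z\in V_0$, also give color $0$ to one edge $bz$, where $b$ is unselected if $r(z)\ge2$; this is possible by~\eqref{eq:unsel}. These edges form a semistrong matching with tails in the cores, and color $0$ will not be used again.

The remaining edges $bz$ with $z=b^*$ are colored one by one from $[k]$, with tail $z$. Let $r=r(z)\ge2$. We avoid the colors appearing at neighbors of $z$, which leaves at least
$$k-(\Delta-r)\Delta-(r-2)=(r-1)(\Delta-1)+1$$
colors. In addition, for each closed core that contains $b$ or has $z$ as a special node, we take one of its special nodes different from $z$, and avoid the at most $\Delta-1$ non-zero colors appearing there. Each such core is joined to $z$ by an edge not colored $0$, so there are at most $r-1$ of them. Thus a color remains, and the partial coloring stays semistrong.

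Let $\partial(C)$ be the set of non-zero colors on edges leaving $C$. Color $0$ appears at some vertex of $C$ only if it is used on an edge $bb^*$, and $|\partial(C)|\le\Delta-1$ in that case. Our additional rule ensures that a non-zero color appearing at both special nodes of a closed core $C$ appears there on edges of $G[V_0]$. Therefore:
\begin{equation}\label{eq:common}
\text{such a color is not in $\partial(C)$, and one of the two nodes is a head in it.}
\end{equation}

It remains to color the edges of the cores. For $C=(A,B)$ and $b\in B$, define $F_b\subseteq[k]$ as follows.
\begin{itemize}
\item If $b^*\in V_0$, then $F_b$ consists of the non-zero colors $c$ appearing at $b^*$ such that $b^*$ is a tail in $c$ or $c\in\partial(C)$.
\item If $b^*$ lies in a core $C'$, then $F_b=\emptyset$ when $b$ is selected, and $F_b=\partial(C)\cup\partial(C')$ otherwise.
\end{itemize}
Thus $|F_b|\le2(\Delta-1)$ always, and $|F_b|\le\Delta-1$ when $b$ is selected.

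\begin{claim}
The $k$ edges of $C$ can be given distinct colors from $[k]$ so that no edge at a vertex $b\in B$ gets a color from $F_b$.
\end{claim}

\begin{proofclaim}
By Hall's theorem, it suffices to show that $|\bigcap_{b\in S}F_b|\le(\Delta-|S|)(\Delta-1)$ for every non-empty $S\subseteq B$. This is clear if $|S|\le\Delta-2$. It holds if $|S|=\Delta-1$, since $S$ then contains a selected vertex. Finally, the intersection over all of $B$ is empty: by~\eqref{eq:common} if $C$ is closed, and because some $F_b$ is empty if it is not.
\end{proofclaim}

Color every core in this way. For an edge $ab$ of $C$ with color $c$, where $b\in B$, take $a$ as the tail if $c\notin\partial(C)$; then $b$ is the only vertex of $B$ at which $c$ appears. If $c\in\partial(C)$, take $b$ as the tail. We must check that $c$ does not appear at $b^*$. For $b^*\in V_0$, this follows from $c\notin F_b$. If $b^*$ lies in a core, then $c\notin F_b$ forces $b$ to be selected, so $b^*$ is unselected by~\eqref{eq:unsel} and $c\in F_{b^*}$. Lastly, all tails in $V_0$ remain tails by the definition of $F_b$. We have colored $G$ with $k+1$ colors, a contradiction.\qed

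\section{Proof of Theorem~\ref{thm:stab}}\label{sec:stab}

In a $\Delta$-regular graph, call a walk $vuxy$ \emph{loose} if $x\in N(v)$ or $y\notin N(v)$, and let $s(v)\Delta^3$ be the number of loose walks starting at $v$. Thus $0\le s(v)\le1$, and $s$ vanishes on $K_{\Delta,\Delta}$. The following result, proved in Section~\ref{sec:sparse}, saves colors away from the vertices where $s$ is small.

\begin{theorem}\label{thm:sparse}
For all $\delta,\rho\in(0,1/2)$ there is $\zeta>0$ such that the following holds for large $\Delta$. Let $G$ be $\Delta$-regular, let $F\subseteq E(G)$ satisfy $d_F(v)\le\Delta/10$ whenever $s(v)<\delta$, and let $\mathcal C$ be a family of disjoint vertex sets of size at most $3\Delta$. Then there is $F_1\subseteq F$ such that
\begin{itemize}
\item[$(a)$] $|d_{F_1}(v)-2\rho\, d_F(v)|\le\Delta^{3/4}$ for every vertex $v$;
\item[$(b)$] $\sum_{v\in C}d_{F_1}(v)\le3\rho\sum_{v\in C}d_F(v)+\sqrt\Delta$ for every $C\in\mathcal C$;
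\item[$(c)$] $\chiss{F_1}\le(2\rho-\zeta)\Delta^2$.
\end{itemize}
\end{theorem}

To prove Theorem~\ref{thm:stab}, assume $\varepsilon<1$ and choose $\delta\ll\theta\ll\kappa\ll\varepsilon$. Put $\rho=\kappa^2$, take $\zeta$ from Theorem~\ref{thm:sparse}, and choose $\gamma$ small in terms of all these constants. Note that $\Delta\ge1/\gamma$ is large. Implicit constants in this section are absolute. We have $k=\lfloor\Delta^2-(1-\varepsilon)t\Delta\rfloor$ colors.

We may assume that $G$ is $\Delta$-regular. Otherwise, repeatedly take two copies of the graph and join the two copies of each vertex of degree less than $\Delta$. A new edge lies in no $K_{2,3}$, so a complete bipartite subgraph containing it has at most $\Delta+1$ vertices.

\subsection*{Blocks}

A \emph{block} is a vertex set $C$, partitioned into \emph{sides} $A$ and $B$, such that the following conditions hold, also with $A$ and $B$ interchanged:
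\begin{itemize}
\item[(B1)] $(1-\theta)\Delta\le|A|\le(1+\theta)\Delta$;
\item[(B2)] every vertex of $A$ has at least $(1-\kappa)\Delta$ neighbors in $B$;
\item[(B3)] every vertex outside $A$ has at most $(1-\kappa/3)\Delta$ neighbors in $B$;
\item[(B4)] $\beta(C):=\sum_{a\in A}|N(a)\setminus B|+\sum_{b\in B}|N(b)\setminus A|\le\theta\Delta^2$.
\end{itemize}
Fix a maximal family $\mathcal C$ of disjoint blocks.

\begin{claim}\label{cl:blocks}
Every vertex $v$ with $s(v)<\delta$ lies in a block of $\mathcal C$.
\end{claim}

\begin{proofclaim}
Put $B_0=N(v)$ and $w(x)=|N(x)\cap B_0|$. Then $\sum_xw(x)=\Delta^2$, and counting loose walks gives
$$\sum_xw(x)(\Delta-w(x))<\delta\Delta^3\qquad\text{and}\qquad\sum_{x\in B_0}w(x)<\delta\Delta^2.$$
Let $A'$ be the set of vertices with at least $(1-\kappa/2)\Delta$ neighbors in $B_0$, and $B'$ the set of vertices with at least $(1-\kappa/2)\Delta$ neighbors in $A'$. We obtain
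$$\sum_{x\notin A'}w(x)\le2\delta\Delta^2/\kappa,\qquad\sum_{x\in A'}(\Delta-w(x))\le2\delta\Delta^2,\qquad|A'\cap B_0|\le2\delta\Delta.$$
Hence $|A'|=(1+O(\delta/\kappa))\Delta$, $|B_0\setminus B'|\le4\delta\Delta/\kappa^2$, and $|B'\setminus B_0|\le4\delta\Delta$. These estimates give (B1)--(B4) for $A'$ and $B'$, and also $|A'\cap B'|\le6\delta\Delta$. A vertex of $A'\cap B'$ would have at least $(1-2\kappa)\Delta$ neighbors in that set, so $A'\cap B'=\emptyset$ and $A'\cup B'$ is a block.

By maximality it meets a block $A\cup B$ of $\mathcal C$, whose sides we name so that $A\cap A'$ or $B\cap B'$ is non-empty. By (B2), both intersections then have at least $(1-2\kappa)\Delta$ vertices. By (B4), some vertex of $A\cap A'$ has at most $3\theta\Delta$ neighbors outside $B\cap B'$, so $|B'\setminus B|\le4\theta\Delta$. Thus $v$ has at least $(1-5\theta)\Delta$ neighbors in $B$, and $v\in A$ by (B3).
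\end{proofclaim}

From now on, blocks are members of $\mathcal C$. An edge is \emph{inner} if it joins the two sides of a block, and \emph{outer} otherwise. The ends of an outer edge are \emph{outer neighbors}. A vertex in a block has at most $\kappa\Delta$ outer neighbors.

By Claim~\ref{cl:blocks}, Theorem~\ref{thm:sparse} applies to the set $F$ of outer edges. Color $F_1$ with at most $(2\rho-\zeta)\Delta^2$ colors, called \emph{old}. The set $P$ of the other colors satisfies
\begin{equation}\label{eq:P}
|P|\ge(1-2\rho+\zeta/2)\Delta^2.
\end{equation}

\subsection*{Guards}

Each block may need nearly all $k$ colors for its inner edges. While coloring the outer edges, we therefore reserve an inner edge for each color that is in danger of becoming unusable.

An outer edge is \emph{wide} for a block $C$ if each of its ends has at least $\kappa\Delta/10$ outer neighbors in $C$. There are at most $(10\beta(C)/(\kappa\Delta))^2\le\kappa\beta(C)$ such edges. Given a partial coloring, let $Q_c(C)$ be the set of vertices of $C$ having an outer neighbor that is incident with an edge of color $c$ not wide for $C$. Call $c$ \emph{crowded} at $C$ if $|Q_c(C)|>\kappa\Delta/10$. Since $\sum_c|Q_c(C)|\le\beta(C)\Delta$, at most $10\theta\Delta^2/\kappa$ colors are crowded at $C$.

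Some inner edges, called \emph{guards}, will be colored provisionally from $P$. A partial coloring, not necessarily semistrong, is \emph{guarded} if:
\begin{itemize}
\item[(G1)] for $c\in P$, a block has exactly one guard of color $c$ if $c$ is crowded there, and none otherwise;
\item[(G2)] a guard of color $c$ in $C$ has no end in $Q_c(C)$;
\item[(G3)] every vertex is incident with at most $\kappa\Delta$ guards.
\end{itemize}
Guards count as colored edges in the definition of $Q_c(C)$. By \emph{pruning} we mean repeatedly uncoloring a guard whose color is not crowded at its block; this only shrinks the sets $Q_c(C)$. The current coloring is guarded, with no guards. Until the last step, at most $3\sqrt\theta\Delta^2$ inner edges of any block, other than guards, will be colored. We assume this in the next claim.

\begin{claim}\label{cl:add}
In a guarded coloring, let $M$ be a set of uncolored edges, and let $c\in P$ be such that no guard of color $c$ has a link to $M$. Suppose that $M$ is a single outer edge, or that at most $\Delta/2$ vertices of each block have an outer neighbor in $V(M)$. Then, after coloring $M$ with $c$, we can make the coloring guarded by adding and removing guards.
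\end{claim}

\begin{proofclaim}
The existing guards still satisfy (G2). Let $C$ be a block with no guard of color $c$, so that $c$ was not crowded at $C$. If $M$ is a wide edge for $C$, then $Q_c(C)$ does not change. Otherwise, by the hypothesis, (B1), and (B3), each side of $C$ has at least $\kappa\Delta/5$ vertices with no outer neighbor in $V(M)$. In either case, each side now has at least $\kappa\Delta/10$ vertices outside $Q_c(C)$.

From these, discard the at most $\sqrt\theta\Delta$ vertices with more than $\sqrt\theta\Delta$ outer neighbors, and the at most $40\theta\Delta/\kappa^2$ vertices incident with at least $\kappa\Delta/2$ guards. At least $\kappa\Delta/20$ vertices remain on each side. By (B1) and (B4), only $O(\theta\Delta^2)$ pairs in $A\times B$ are non-adjacent, so the remaining vertices span at least $\kappa^2\Delta^2/500$ uncolored inner edges. Call them candidates.

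A candidate has links to at most $2\sqrt\theta\Delta^2$ candidates of other blocks. By Theorem~\ref{thm:hax}, we can choose one candidate in each block under consideration, with no links between the chosen ones. Make them guards of color $c$. Now every block has a guard of color $c$, and (G2) and (G3) hold. Pruning gives (G1).
\end{proofclaim}

A color of $P$ is \emph{clear} for $M$ if it appears at no neighbor of a vertex of $V(M)$, and at no vertex of a block meeting $V(M)$. Before the last step, fewer than $\kappa\Delta^2$ colored edges meet any block. So each vertex of $V(M)$ lying in a block prevents at most $2\kappa\Delta^2$ colors from being clear.

\subsection*{The coloring}

An edge of $F\setminus F_1$ is \emph{plain} if it meets no block. It is \emph{late} if it joins a block to a vertex that lies in no block and has at least $\sqrt\kappa\Delta$ neighbors in blocks. The other edges of $F\setminus F_1$ are \emph{early}. We proceed in five steps.

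\paragraph{Step 1: early edges.}
For each early edge, choose an end lying in a block as its tail. Let $g=\lfloor\kappa^{-1/4}\rfloor$. Two early edges are \emph{compatible} if the tail of neither is adjacent to an end of the other; in particular, they are then disjoint. A \emph{group} is a set of at most $g$ pairwise compatible early edges whose tails lie in one side of one block, and whose heads meet at most one side of each block. For a block $C=A\cup B$, let $m(C)$ be the number of non-adjacent pairs in $A\times B$.

\begin{claim}\label{cl:groups}
The early edges with tails in $C$ can be partitioned into at most $2m(C)+O(\kappa^{1/4}\beta(C))+4g$ groups.
\end{claim}

\begin{proofclaim}
Consider the edges with tails in $B$, and put $i=\Delta-|A|$. A vertex $b\in B$ has exactly $i+|A\setminus N(b)|$ outer neighbors. So $i^+|B|\le\beta(C)$, and after making at most $m(C)$ edges into singleton groups, every $b$ is the tail of at most $i^+$ remaining edges. Split the remaining edges into two classes so that the heads in each class meet at most one side of each block.

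Each end of such an edge has at most $\sqrt\kappa\Delta$ neighbors in $B$. Hence, on any subset of a class, the incompatibility graph has average degree at most $4\sqrt\kappa\Delta i^+\le5\sqrt\kappa\beta(C)$. By Tur\'an's theorem, we can remove groups of size $g$ from each class until fewer than $g(5\sqrt\kappa\beta(C)+1)$ edges are left. These become singleton groups. Treat $A$ in the same way, and note that there are at most $\beta(C)/g$ groups of size $g$.
\end{proofclaim}

Give each group in turn a clear color, and apply Claim~\ref{cl:add}. During this step, every vertex is incident with at most $\sqrt\kappa\Delta$ edges colored from $P$, so at most $2g\sqrt\kappa\Delta^2<|P|$ colors fail to be clear. The claim applies because at most $2g\sqrt\kappa\Delta\le\Delta/2$ vertices of a block have an outer neighbor in the group.

\paragraph{Step 2: plain edges.}
Consider all guarded colorings obtained from the current one by coloring some plain edges from $P$ and changing the guards, such that no plain edge has an end adjacent to the tail of an early edge of the same color. Choose one maximizing $3n_1-2n_2$, where $n_1$ is the number of colored plain edges, and $n_2$ is the sum of $q(e,f)$ over unordered pairs of distinct outer edges of equal color.

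Every colored plain edge has at most one link to the other outer edges of its color, since otherwise we could uncolor it and prune. Suppose that a plain edge $uv$ is uncolored. Count the links $(w,x)$, with $w\in\set{u,v}$, from $uv$ to edges colored from $P$, giving weight $2$ if $x$ lies in a block and weight $1$ otherwise. A vertex in a block is incident with at most $2\kappa\Delta$ colored edges. By Theorem~\ref{thm:sparse}$(a)$, any other vertex is incident with at most $(1-2\rho+o(1))\Delta$ edges colored from $P$. So the total weight is less than $2|P|$, by~\eqref{eq:P}. Some color of $P$ has weight at most $1$, and by Claim~\ref{cl:add} we can give it to $uv$. This increases $3n_1-2n_2$, a contradiction.

Thus all plain edges are colored, and the coloring of the outer edges is semistrong, with the prescribed tails on the early edges.

\paragraph{Step 3: late edges.}
Give each late edge $xz$ in turn, where $x$ lies in a block, a clear color and the tail $z$, and apply Claim~\ref{cl:add}. Since $z$ has at most $(1-\sqrt\kappa)\Delta$ neighbors outside the blocks, at most $(1-\sqrt\kappa+4\kappa)\Delta^2<|P|$ colors fail to be clear.

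\paragraph{Step 4: pairs of inner edges.}
As in~\cite{HKW,LinLin}, a missing edge allows two inner edges to share a color. For a block $C$, let $\tau$ be the maximum number of disjoint non-adjacent pairs in $A\times B$. Fix $\tau'=\min\{\tau,\lceil\sqrt\theta\Delta\rceil\}$ disjoint such pairs $(a_l,b_l)$. For each $l$, repeat the following $\lceil(1-4\kappa)\Delta\rceil$ times. Choose uncolored inner edges $a_lb$ and $ab_l$, where $a$ and $b$ lie in none of the fixed pairs, $a\notin N(a_l)$, and $b\notin N(b_l)$. Give both edges one clear color, with tails $a_l$ and $b_l$, and apply Claim~\ref{cl:add}.

The edge $a_lb$ exists: of the at least $(1-\kappa)\Delta$ inner edges at $a_l$, fewer than $(1-4\kappa)\Delta$ were used before, at most $\kappa\Delta$ are guards, and at most $\kappa\Delta+\tau'$ have an excluded end. The same holds for $ab_l$. At most $8\kappa\Delta^2$ colors fail to be clear, and the four vertices have at most $4\kappa\Delta$ outer neighbors. In total we color $\Pi\ge(1-4\kappa)\tau'\Delta$ pairs in $C$, using at most $3\sqrt\theta\Delta^2$ inner edges, as promised.

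\paragraph{Step 5: the other inner edges.}
Since clear colors were used in Steps 3 and 4, the coloring without its guards is semistrong. Call a color \emph{lost} for $C$ if it is
\begin{itemize}
\item an old color that is crowded at $C$ or appears at a vertex of $C$, or
\item the color of a wide edge for $C$, of a group with tails in $C$, or of a pair in $C$.
\end{itemize}
Uncolor every guard whose color is lost for its block. The other guards keep their colors permanently. A color is \emph{free} for $C$ if it is neither lost for $C$ nor used on a guard of $C$. Free colors are not crowded.

\begin{claim}\label{cl:count}
Every block has at least as many free colors as uncolored inner edges.
\end{claim}

\begin{proofclaim}
Write $\beta=\beta(C)$ and $m=m(C)$. By Theorem~\ref{thm:sparse}$(a)$, the sum of $|Q_c(C)|$ over the old colors is at most $3\rho\beta\Delta$, so at most $30\kappa\beta$ of them are crowded. Together with Theorem~\ref{thm:sparse}$(b)$ and Claim~\ref{cl:groups}, this shows that at most $\Pi+W$ colors are lost, where $W$ is an integer with
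$$W\le2m+O(\kappa^{1/4}\beta)+o(\Delta).$$
Each remaining guard takes one edge and one color, and the pairs take $2\Pi$ edges. So it suffices to prove that $|A||B|-\Pi+W\le k$.

If $\tau'<\tau$, then $\Pi\ge\sqrt\theta\Delta^2/2$, while $|A||B|+W\le(1+O(\theta))\Delta^2$. As $t\le\gamma\Delta$, we are done.

Suppose that $\tau'=\tau$. Put $i=\Delta-|A|$, $j=\Delta-|B|$, and $t'=i+j+\tau$. By K\H{o}nig's theorem, some $\tau$ vertices cover all non-adjacent pairs in $A\times B$. Deleting them leaves a complete bipartite graph with $2\Delta-t'$ vertices, so $t'\ge t$. Each vertex is in at most $2\kappa\Delta$ such pairs, so $m\le2\kappa\tau\Delta$. Since $m\ge-i|B|$ and $m\ge-j|A|$, we have $i,j\ge-3\kappa\tau$, and therefore $|i|+|j|+\tau\le2t'$. It follows that $\beta=i|B|+j|A|+2m=O(t'\Delta)$ and $|ij|\le2\theta t'\Delta$. Hence
\begin{align*}
|A||B|-\Pi+W&\le\Delta^2-(i+j)\Delta+ij-(1-4\kappa)\tau\Delta+W\\
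&\le\Delta^2-\bigl(1-O(\kappa^{1/4})\bigr)t'\Delta\le\Delta^2-(1-\varepsilon)t\Delta.
\end{align*}
The left side is an integer, so it is at most $k$.
\end{proofclaim}

Let $n_C\ge\Delta^2/2$ be the number of uncolored inner edges of $C$. Independently for each block, map these edges by a uniformly random bijection to a fixed set of $n_C$ free colors. There are two kinds of bad events: an edge of $C$ with an end in $Q_c(C)$ receives $c$, or two linked edges of different blocks both receive a color $c$. The sets $Q_c(C)$ are taken before this random coloring.

An inner edge has at most $2\kappa\Delta^2$ edges incident with outer neighbors of its ends, and $|Q_c(C)|\le\kappa\Delta/10$ for a free color. So a given edge of $C$, or a given color in $C$, is involved in at most $2\kappa\Delta^2$ events of the first kind, each of probability at most $2/\Delta^2$. It is involved in at most $2\kappa\Delta^2n_C$ events of the second kind, each of probability at most $2/(n_C\Delta^2)$. The sum in Theorem~\ref{thm:perm} is thus at most $32\kappa<1/4$, and we can avoid all bad events.

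All edges are now colored. Let $ab$ be an inner edge of $C$ not colored in Step 4, and let $c$ be its color. Then $c$ is not lost for $C$, it is used on no other inner edge of $C$, and it appears at no outer neighbor of $a$ or $b$. Because clear colors were used, any other vertices of $C$ at which $c$ appears are heads of a single group or of a single late edge. They lie in one side, and the end of $ab$ in that side serves as its tail. Moreover, neither $a$ nor $b$ is adjacent to the tail of another edge of color $c$. Hence the coloring is semistrong.\qed

\section{Proof of Theorem~\ref{thm:sparse}}\label{sec:sparse}

We take two random sets of edges, $X$ and $R$, and cover as much of $X$ as possible by induced matchings. Local changes then let these matchings absorb part of $R$, while leaving room for almost all of the rest of $X$.

Choose constants $p\ll\alpha\ll\lambda\ll\delta,\rho$. In this section, implicit constants depend only on $\rho$, unless indicated by a subscript.

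Independently for each edge of $G$, put it in $X$ with probability $\rho$, in $R$ with probability $\rho$, and in neither otherwise. Let $F_1=F\cap(X\cup R)$. We fix an outcome in which $(a)$ and $(b)$ hold and, for every vertex $v$:
\begin{itemize}
\item[(T1)] $d_X(v)$ and $d_R(v)$ are $(\rho+o(1))\Delta$;
\item[(T2)] $v$ lies in at least $\rho^3e(N(v))-o(\Delta^2)$ triangles of $R$;
\item[(T3)] at least $(\rho^3s(v)-o(1))\Delta^3$ loose walks $vuxy$ have $vu,xy\in R$ and $ux\in X$;
\item[(T4)] every $W\subseteq N(v)$ spans at least $\rho\,e(W)-o(\Delta^2)$ edges of $X$.
\end{itemize}
Such an outcome exists by the Local Lemma. For $(a)$, $(b)$, and (T1), use Chernoff's bound. For (T4), use it with deviation $\Delta^{7/4}$ and sum over the $2^\Delta$ sets. For (T2) and (T3), use McDiarmid's inequality with deviations $\Delta^{7/4}$ and $\Delta^{11/4}$, where $\sum c_i^2$ is $O(\Delta^3)$ and $O(\Delta^5)$, respectively. Only $O(\Delta^2)$ walks from $v$ repeat an edge. It remains to prove $(c)$.

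Let $k=\Delta\max_vd_X(v)=(\rho+o(1))\Delta^2$. Choose disjoint induced matchings $M_1,\dots,M_k$ of $G$, contained in $X$, of maximum total size. Let $H$ be the set of edges of $X$ in none of them. For a vertex $v$, an edge $e=uv$, and a color $c\in[k]$, put
$$a_c(v)=|N(v)\cap V(M_c)|,\qquad n_c(e)=a_c(u)+a_c(v),\qquad\ex(e)=\sum_c(n_c(e)-2)^+.$$
Thus $n_c(e)=q(e,M_c)$. Let $m(v)$ be the number of colors with $a_c(v)=0$. Since $h_H(v)+\sum_ca_c(v)=h_X(v)\le k$, we have
\begin{align}
h_H(v)+\sum_c(a_c(v)-1)^+&\le m(v),\label{eq:vertex}\\
q(e,H)+\ex(e)&\le\sum_c(2-n_c(e))^+.\label{eq:edge}
\end{align}

\subsection*{Moves}

A \emph{move} of color $c$ is one of the following changes to $M_c$.
\begin{itemize}
\item An \emph{insertion} adds an edge $f\in R$ such that $n_c(f)\le2$ and $M_c\cup\set f$ is a semistrong matching.
\item An \emph{exchange} adds an edge $f\in R$ with $n_c(f)\le2$, and removes an edge of $M_c$ linked to $f$.
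\item A \emph{split} replaces $ux\in M_c$ by edges $vu,xy\in R$, where $a_c(v)=a_c(y)=1$ and $y\notin N(v)$.
\end{itemize}
Each move produces a semistrong matching; in a split, $v$ and $y$ are distinct and serve as tails. For a move $\xi$, let $\xi(v)\in\set{-1,0,1}$ be the change in the number of edges of $M_c$ at $v$. Call $v$ \emph{new} if $\xi(v)=1$.

\begin{claim}\label{cl:rates}
There are numbers $x_\xi\in[0,1]$ such that $\sum_\xi x_\xi\,\xi(v)\ge\lambda(s(v)-\delta/2)\Delta^3$ for every vertex $v$.
\end{claim}

\begin{proofclaim}
For a probability distribution $\mu$ on $V(G)$, write $\mu(\xi)=\sum_v\mu(v)\xi(v)$ and $\mu(uv)=\mu(u)+\mu(v)$. By the minimax theorem, it suffices to show that
$$\sum_\xi\mu(\xi)^+\ge\lambda\Delta^3\sum_v\mu(v)(s(v)-\delta/2)$$
for every $\mu$. As $s(v)\le1$, we may assume that
\begin{equation}\label{eq:small}
\sum_\xi\mu(\xi)^+\le\lambda\Delta^3.
\end{equation}
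We will deduce that $\sum_v\mu(v)s(v)=O(\sqrt\lambda)$, which is less than $\delta/2$.

Let $\iota(f)\le\Delta^2$ be the number of insertions of an edge $f\in R$. By~\eqref{eq:small},
\begin{equation}\label{eq:ins}
\sum_{f\in R}\mu(f)\iota(f)\le\lambda\Delta^3.
\end{equation}
Every color with $n_c(f)\le1$ gives an insertion, so~\eqref{eq:edge} yields $q(f,H)+\ex(f)\le2\iota(f)$. In particular, at most $2\iota(f)$ colors have $n_c(f)\ge3$, and at most $3\iota(f)$ have $n_c(f)\ne2$.

\smallskip
\emph{The weights vary little along edges.}
The number of links from $f$ to edges of $X$ with which it cannot be exchanged is at most $q(f,H)+3\ex(f)\le6\iota(f)$. An exchange involves at most two links. So~\eqref{eq:small} and~\eqref{eq:ins} give
$$\sum_{f\in R,\,g\in X}q(f,g)\bigl(\mu(f)-\mu(g)\bigr)^+\le8\lambda\Delta^3.$$
By (T1), both $\sum q(f,g)\mu(f)$ and $\sum q(f,g)\mu(g)$ equal $(2\rho^2+o(1))\Delta^3$. It follows that $\sum q(f,g)|\mu(f)-\mu(g)|=O(\lambda\Delta^3)$.

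For functions on a set of walks of length $j$, write $\varphi\approx\psi$ if $\sum|\varphi-\psi|=O(\lambda\Delta^j)$. We have shown that $\mu(vu)\approx\mu(xy)$ on the walks $vuxy$ with $vu\in R$ and $xy\in X$. Let $\nu(v)$ and $\nu'(v)$ be the averages of $\mu(e)$ over the edges at $v$ in $R$ and in $X$, respectively. Averaging over $y$ and then over $v$, and using (T1), we get $\mu(vu)\approx\nu'(x)$ on the walks $vux$ with $vu\in R$, and $\nu(u)\approx\nu'(x)$ on all edges $ux$. Hence $\mu(vu)\approx\nu(u)$ on $R$. By symmetry, $\nu(v)\approx\mu(vu)\approx\nu(u)\approx\nu'(v)$ on $R$, so $\nu\approx\nu'$ on vertices. Together with~\eqref{eq:ins}, this gives
\begin{equation}\label{eq:smooth}
\sum_{ux\in E(G)}|\nu(u)-\nu(x)|=O(\lambda\Delta),\qquad\sum_v\nu(v)\sum_{u:\,vu\in R}\iota(vu)=O(\lambda\Delta^3).
\end{equation}
Note also that $\nu(v)\ge\mu(v)$ and $\sum_v\nu(v)=2+o(1)$.

\smallskip
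\emph{Few colors are missing.}
Let $b(u)\le e(N(u))$ be the number of colors $c$ for which $M_c$ has an edge inside $N(u)$. If $n_c$ equals $2$ on all edges of a triangle $uxy$, then $a_c(u)=1$. Hence, for every triangle $uxy$ of $R$,
$$b(u)\le3\bigl(\iota(ux)+\iota(uy)+\iota(xy)\bigr).$$
Multiply by $\nu(u)$ and sum over all ordered triangles of $R$, using $\nu(u)\le\nu(x)+|\nu(u)-\nu(x)|$ in the last term. An edge lies in at most $\Delta$ triangles, so the right side sums to $O(\lambda\Delta^4)$ by~\eqref{eq:smooth}. Now (T2) gives $\sum_u\nu(u)b(u)^2=O(\lambda\Delta^4)$, and so $\sum_u\nu(u)b(u)=O(\sqrt\lambda\Delta^2)$ by the Cauchy--Schwarz inequality.

Let $vu\in R$ and $a_c(v)=0$. If $n_c(vu)\le2$ and no edge of $M_c$ lies inside $N(u)$, then $vu$ can be inserted in $M_c$ with tail $v$. Thus $m(v)\le3\iota(vu)+b(u)$. Averaging over $u$ and using~\eqref{eq:smooth}, we obtain
\begin{equation}\label{eq:miss}
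\sum_v\nu(v)m(v)=O(\sqrt\lambda\Delta^2).
\end{equation}

\smallskip
\emph{Most loose walks give splits.}
Call a walk $vux$ \emph{spoiled} if $ux\in H$, or if $ux\in M_c$ with $a_c(v)\ge2$. By~\eqref{eq:vertex}, at most $2m(v)$ spoiled walks start at $v$. Give each walk $vuxy$ counted in (T3) the weight $\mu(v)$. If neither $vux$ nor $yxu$ is spoiled, then $ux\in M_c$ for some $c$ with $a_c(v)=a_c(y)=1$. In particular $x\notin N(v)$, so $y\notin N(v)$ by looseness, and the walk defines a split $\xi$ with $\mu(\xi)=\mu(v)+\mu(y)$. By~\eqref{eq:small}, these walks have total weight at most $\lambda\Delta^3$. The others have total weight at most
$$4\Delta\sum_v\nu(v)m(v)+\sum_{vuxy}|\nu(v)-\nu(y)|=O(\sqrt\lambda\Delta^3),$$
by~\eqref{eq:smooth} and~\eqref{eq:miss}. So (T3) gives $\sum_v\mu(v)s(v)=O(\sqrt\lambda)$, as required.
\end{proofclaim}

A move of color $c$ \emph{touches} the edges of $M_c$ having an end adjacent to one of its new vertices. It touches at most two edges, including any that it removes. Its \emph{zone} consists of its new vertices and the ends of the edges it touches, so it has at most six vertices. Two distinct moves of one color \emph{clash} if a new vertex of one has a neighbor in the zone of the other; this relation is symmetric. The zones of non-clashing moves are disjoint, and no edge of $G$ joins them to each other or to an edge of $M_c$ touched by neither. Therefore any set of pairwise non-clashing moves can be performed together, and the result is a semistrong matching.

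A given vertex is new in at most $4\Delta$ moves of a given color: at most $\Delta$ insertions, $2\Delta$ exchanges, and $\Delta$ splits. So a move clashes with at most $24\Delta^2$ others, and an edge is removed by at most $8\Delta^2$ moves. Also, an edge is added by at most $3k+2\Delta^2$ moves. In particular, $\xi(v)\ne0$ for only $O(\Delta^3)$ moves $\xi$.

For $e\in H$, maximality gives $n_c(e)\ge1$ for all $c$. Let $L(e)=\set{c:n_c(e)=1}$. By~\eqref{eq:edge},
\begin{equation}\label{eq:list}
|L(e)|\ge q(e,H)+\ex(e).
\end{equation}
For $c\in L(e)$, let $g_c(e)$ be the edge of $M_c$ linked to $e$.

Now \emph{choose} each move $\xi$ independently with probability $px_\xi/\Delta^2$, and perform the chosen moves that clash with no other chosen move. Call the resulting matchings $M'_c$, and let $R'$ be the set of edges of $(X\cup R)\setminus H$ in none of them. For $e\in H$, let $L'(e)$ consist of the colors $c\in L(e)$ such that no chosen move of color $c$ has a new vertex adjacent to an end of $e$ or of $g_c(e)$.

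\begin{claim}\label{cl:random}
With positive probability, $d_{R'}(v)\le(\rho-p\lambda\delta/3)\Delta$ whenever $s(v)\ge\delta$, and $|L(e)\setminus L'(e)|\le16p|L(e)|+\Delta^{3/2}$ for all $e\in H$.
\end{claim}

\begin{proofclaim}
Each color of $L(e)$ is excluded from $L'(e)$ by one of at most $16\Delta^2$ moves, and so with probability at most $16p$. Different colors are independent, and Chernoff's bound applies.

Let $N_f$ be the number of chosen moves adding the edge $f$. Then
$$d_{R'}(v)\le d_R(v)-\sum_{\xi\text{ performed}}\xi(v)+\sum_{f\ni v}(N_f-1)^+.$$
A chosen move is performed with probability at least $1-24p$. By Claim~\ref{cl:rates}, if $s(v)\ge\delta$, then the first sum has mean at least $(p\lambda\delta/2-O(p^2))\Delta$. The second has mean $O(p^2\Delta)$, since $\mathbb E(N_f-1)^+\le(\mathbb EN_f)^2=O(p^2)$.

The first sum is the number of colors gaining $v$ minus the number losing $v$. The second is $\sum_{f\ni v}N_f$ minus the number of edges $f\ni v$ with $N_f\ge1$. Colors are independent and no move adds two edges at $v$, so each of these four quantities is a sum of independent indicators with mean $O(\Delta)$. Each is within $\Delta^{3/4}$ of its mean, except with probability $\exp(-\Omega(\sqrt\Delta))$. All these events depend only on moves at bounded distance from $v$ or $e$, so the Local Lemma applies.
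\end{proofclaim}

Fix such an outcome.

\subsection*{The edges of $H$}

Let $J$ be the graph on $H$ in which distinct edges are adjacent if they are linked. Any partial proper coloring of $J$ from the lists $L'$ can be added to the matchings $M'_c$. Indeed, if distinct edges $e$ and $e'$ get color $c$, then $g_c(e)\ne g_c(e')$, since otherwise we could replace that edge of $M_c$ by $e$ and $e'$, contrary to maximality. Thus each set $e\cup g_c(e)$ induces a path on four vertices. By the definition of $L'(e)$, it has no neighbor among the other vertices of the enlarged color class, which is therefore semistrong.

\begin{claim}\label{cl:big}
The edges $e\in H$ with $|L(e)|\ge\alpha\Delta^2$ can be properly colored in $J$ from the lists~$L'$.
\end{claim}

\begin{proofclaim}
Suppose not, and let $J'$ be a minimal non-colorable induced subgraph on these edges. Put $\eta=17p$. By minimality, Claim~\ref{cl:random}, and~\eqref{eq:list}, every $e\in V(J')$ satisfies
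$$|L(e)|-\eta\Delta^2\le|L'(e)|\le d_{J'}(e)\le q(e,H)\le|L(e)|-\ex(e),$$
and consequently
\begin{equation}\label{eq:double}
\ex(e)+|\set{f\in H:q(e,f)\ge2}|\le\eta\Delta^2.
\end{equation}
The degrees of $J'$ lie between $\alpha\Delta^2/2$ and $\Delta^2$, and $\eta\ll\alpha$. By Theorem~\ref{thm:KP}, $J'$ must contain a clique $K$ with $\alpha\Delta^2/2\le|K|\le2\Delta^2$.

We first show that, for every $uv\in K$ and every color $c$,
\begin{equation}\label{eq:W}
W=\set{x\in N(u):a_c(x)=0}\quad\text{satisfies}\quad e(W)=O(\eta\Delta^2).
\end{equation}
Let $f\in X$ lie inside $W$. Then $q(uv,f)\ge2$ and $n_c(f)=0$, so $f\notin H$ and $f\in M_{c'}$ for some $c'\ne c$. If $n_{c'}(uv)=2$, we could move $f$ to $M_c$ and add $uv$ to $M_{c'}$, contrary to maximality. So $n_{c'}(uv)\ge3$. There are thus at most $3\ex(uv)\le3\eta\Delta^2$ such edges $f$, and~\eqref{eq:W} follows from (T4).

Every $e\in K$ has $q(e,K)\ge|K|$, so we can write $e=u_ev_e$ with $h_K(u_e)\ge|K|/2$. By~\eqref{eq:vertex}, $m(u_e)\ge|K|/2$. Hence, for some color $c$, the set $K'=\set{e\in K:a_c(u_e)=0}$ has size $n\ge|K|^2/(2k)\ge\alpha^2\Delta^2/8$. By~\eqref{eq:W}, at most $O(\eta n\Delta^4)\le n^3/4$ ordered triples $(e,f,g)$ from $K'$ have $u_e,u_f,u_g$ pairwise adjacent. So at least $n^2/6$ ordered pairs of distinct edges $e,f\in K'$ have $u_eu_f\notin E(G)$. Such a pair is linked through $v_e$ or $v_f$, which gives
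$$\sum_{e\in K'}h_{K'}(v_e)\ge n^2/12.$$
Each term is at most $2n$, so at least $n/48$ edges of $K'$ have $h_{K'}(v_e)\ge n/24$. Both ends of these edges lie in $U=\set{x:h_K(x)\ge n/24}$. Since $\sum_xh_K(x)=2|K|\Delta$, we have $|U|=O_\alpha(\Delta)$.

We have found $\Omega_\alpha(\Delta^2)$ edges of $K$ on $O_\alpha(\Delta)$ vertices. By two applications of the Cauchy--Schwarz inequality, they contain $\Omega_\alpha(\Delta^4)$ cycles of length four. So some edge of $K$ is opposite to $\Omega_\alpha(\Delta^2)$ other edges of $K$ on $4$-cycles. This contradicts~\eqref{eq:double}, as $\eta\ll\alpha$.
\end{proofclaim}

Extend the coloring of Claim~\ref{cl:big} to a maximal partial proper coloring of $J$ from the lists $L'$, and let $H'$ be the set of edges left uncolored. Each $e\in H'$ has $|L(e)|<\alpha\Delta^2$ and at least $|L'(e)|$ colored neighbors in $J$. By~\eqref{eq:list} and Claim~\ref{cl:random},
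$$q(e,H')\le q(e,H)-|L'(e)|\le|L(e)\setminus L'(e)|\le17p\alpha\Delta^2.$$
So $\chiss{H'}\le9p\alpha\Delta^2$ by Lemma~\ref{lem:base}.

Our $k$ semistrong matchings now cover all of $F_1$ except for edges of $H'$ and $R'$. Every vertex has degree at most $(\rho-p\lambda\delta/3)\Delta$ in $R'\cap F_1$. If $s(v)\ge\delta$, this is Claim~\ref{cl:random}; otherwise $d_F(v)\le\Delta/10$, and $d_{F_1}(v)\le\rho\Delta/2$ by $(a)$. Applying Lemma~\ref{lem:base} once more,
$$\chiss{F_1}\le k+9p\alpha\Delta^2+(\rho-p\lambda\delta/3)\Delta^2\le(2\rho-p\lambda\delta/4)\Delta^2.$$
This proves $(c)$ with $\zeta=p\lambda\delta/4$, and completes the proofs of Theorems~\ref{thm:sparse}, \ref{thm:stab}, and~\ref{thm:main}.\qed

\section{Conclusion}\label{sec:con}

Theorem~\ref{thm:main} cannot be extended to all degrees. The $5$-prism needs $8$ colors~\cite{LMS}, so it fails for $\Delta=3$. Further exceptions come from the $7$-cycle, whose special role was noticed in~\cite{LinLin}. Replace each vertex of $C_7$ by an independent set of size $d$, and each edge by a copy of $K_{d,d}$. The resulting graph has $\Delta=2d$ and $7d^2$ edges. A semistrong matching covers at most one vertex of each independent set, so it corresponds to a semistrong matching of $C_7$ and has at most two edges. For $\Delta=2,4,6$, we thus need at least $4,14,32$ colors, whereas $\Delta^2-\Delta+1$ equals $3,13,31$. Hence $\Delta_0\ge7$. Our method does not reach the remaining small degrees.

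\begin{problem}
Does the bound of Theorem~\ref{thm:main} hold for $\Delta=5$ and for every $\Delta\ge7$?
\end{problem}

By Theorem~\ref{thm:stab} and~\eqref{eq:bip}, there is also a second gap. For large $\Delta$, the semistrong chromatic index of a graph with maximum degree $\Delta$ is one of $\Delta^2$, $\Delta^2-\Delta+1$, and $\Delta^2-\Delta$ if the graph contains $K_{\Delta-1,\Delta}$, and it is at most $\Delta^2-(2-o(1))\Delta$ otherwise. It would be interesting to sharpen the error term.

\begin{problem}
For fixed $t$, can the bound in Theorem~\ref{thm:stab} be replaced by $\Delta^2-t\Delta+O_t(1)$?
\end{problem}

Finally, a semistrong matching $M$ is the only perfect matching of $G[V(M)]$, that is, it is uniquely restricted. Our upper bounds therefore also hold for the colorings studied in~\cite{BRS} and~\cite{HKW}. Since~\eqref{eq:bip} holds for them as well, Theorem~\ref{thm:stab} is asymptotically sharp in both settings.

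\begin{thebibliography}{99}

\bibitem{BRS}
J.~Baste, D.~Rautenbach, and I.~Sau.
Upper bounds on the uniquely restricted chromatic index.
{\em J. Graph Theory}, 91 (2019), 251--258.

\bibitem{Erd88}
P.~Erd\H{o}s.
Problems and results in combinatorial analysis and graph theory.
{\em Discrete Math.}, 72 (1988), 81--92.

\bibitem{GyaHub05}
A.~Gy\'arf\'as and A.~Hubenko.
Semistrong edge coloring of graphs.
{\em J. Graph Theory}, 49 (2005), 39--47.

\bibitem{HarSri}
D.~G. Harris and A.~Srinivasan.
A constructive algorithm for the Lov\'asz Local Lemma on permutations.
arXiv:1612.02663.

\bibitem{Hax01}
P.~E. Haxell.
A note on vertex list colouring.
{\em Combin. Probab. Comput.}, 10 (2001), 345--347.

\bibitem{HKW}
X.~Hu, J.~Kong, and Y.~Wang.
Degeneracy bounds, stability, and a sharp gap for $B$-colorings.
arXiv:2609.02845.

\bibitem{KelPos}
T.~Kelly and L.~Postle.
A local epsilon version of Reed's Conjecture.
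{\em J. Combin. Theory Ser. B}, 141 (2020), 181--222. arXiv:1911.02672.

\bibitem{LinLin}
Y.~Lin and W.~Lin.
Semistrong edge coloring and $(0,1)$-relaxed strong edge coloring of graphs.
arXiv:2310.12552.

\bibitem{Lov66}
L.~Lov\'asz.
On decomposition of graphs.
{\em Studia Sci. Math. Hungar.}, 1 (1966), 237--238.

\bibitem{LMS}
B.~Lu\v{z}ar, M.~Mockov\v{c}iakov\'a, and R.~Sot\'ak.
Revisiting semistrong edge-coloring of graphs.
{\em J. Graph Theory}, 105 (2024), 612--632. arXiv:2208.13297.

\bibitem{McD98}
C.~McDiarmid.
Concentration.
In {\em Probabilistic Methods for Algorithmic Discrete Mathematics}, Springer, 1998, 195--248.

\bibitem{Ree98}
B.~Reed.
$\omega$, $\Delta$, and $\chi$.
{\em J. Graph Theory}, 27 (1998), 177--212.

\bibitem{Wan26}
R.~Wang.
Strong edge coloring via random star forests.
arXiv:2612.02357.

\end{thebibliography}

\end{document}
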